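\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\B}{{\bf B}}
\newcommand{\V}{{\bf V}}
\newcommand{\Z}{\mathbb{Z}}

\title{\textbf{\Large{SUBLOOPS OF FINITELY PRESENTED BOL LOOPS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We determine which finitely generated Bol loops embed in finitely presented ones. In the variety of all Bol loops they are the recursively presented loops, as in Higman's theorem for groups. In the variety of Bol loops of exponent two Higman's theorem is false, and we find the condition that replaces it. In particular, $L\times\Z_2$ embeds in a finitely presented loop of this variety if and only if $L$ has solvable word problem. In both varieties the word and isomorphism problems are unsolvable, and the analogue of the Boone--Higman theorem holds.
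\end{abstract}

\section{Introduction}

A \emph{loop} is a set with a multiplication and an identity element $1$ in which all equations $ax=b$ and $ya=b$ are uniquely solvable. It is a \emph{(right) Bol loop} if it satisfies
\begin{equation}\label{bol}
x((yz)y)=((xy)z)y.
\end{equation}
We write $\B$ for the variety of Bol loops and $\B_2$ for the subvariety defined by $x^2=1$.

The finite loops of $\B_2$ have received much attention (see \cite{Ach,BS,Na}). Its free loops were constructed by Grishkov, Rasskazova and Souza dos Anjos \cite{GRS}, who let a free product of groups of order two act on a set of reduced words. The next step is to understand Bol loops given by generators and relations. There are two classical models. For arbitrary loops, Evans \cite{Ev} proved that every finite presentation has solvable word problem. For groups the word problem is unsolvable, and Higman \cite{Hi} proved that a finitely generated group embeds in a finitely presented one exactly when it is recursively presented. See \cite{KS} for other varieties and \cite{BM} for the word problem in quandles. To our knowledge, these questions have not been answered for $\B$ or $\B_2$.

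In this paper, we characterize the finitely generated subloops of finitely presented loops in both varieties. The two answers are different.
\begin{itemize}
\item In $\B$, they are exactly the finitely generated recursively presented loops. One finitely presented Bol loop with two generators contains them all (Theorem \ref{higman}).
\item In $\B_2$, they are exactly the finitely generated loops that have a recursive presentation with left-normed relations $x_{i_1}x_{i_2}\dots x_{i_r}=1$ in which no generator equals $1$ (Theorem \ref{main}). This is a real restriction: for finitely generated $L$, the loop $L\times\Z_2$ embeds in a finitely presented loop of $\B_2$ if and only if $L$ has solvable word problem. Thus Higman's theorem fails in $\B_2$ (Theorem \ref{fails}).
\end{itemize}
We also show that both varieties have unsolvable word and isomorphism problems (Theorem \ref{unsolvable}). In both, a finitely generated loop has solvable word problem if and only if it embeds in a simple subloop of a finitely presented loop (Theorem \ref{boonehigman}). For groups this is the theorem of Boone and Higman \cite{BH}.

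We describe a Bol loop by a set of involutions closed under conjugation. This is a form of the Baer correspondence \cite{Ach,Ba}; the involutions are the $1$-factors of \cite{BS} for $\B_2$ and the Bol reflections of \cite{FN} for $\B$. Our main tool completes an incomplete set of such involutions freely. The idea comes from the free completion of nets and loops \cite{Bates} and from the constructions of sharply $2$-transitive groups in \cite{RST,TZ}. Section \ref{sectriples} uses the embeddings of Higman, Neumann and Neumann and Higman's ``rope trick''.

\section{Preliminaries}

Throughout, $\V$ is one of the varieties $\B$ and $\B_2$, and loop presentations are taken in $\V$. Loop words may involve the two divisions. A presentation is \emph{recursive} if its generators are indexed by natural numbers and its set of relations is recursively enumerable (r.e.). Equality of words in a recursively presented loop is r.e. Hence a finitely generated subloop of a finitely presented loop is recursively presented.

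Maps act on the right, $g^h=h^{-1}gh$, and products in a loop written without brackets are left-normed. The right translations $R_a\colon x\mapsto xa$ of a Bol loop satisfy $R_a^{-1}=R_{a^{-1}}$ and $R_aR_bR_a=R_{(ab)a}$ (see \cite{P}). We use standard facts about groups acting on trees \cite{Se}, and the following results.

\begin{thm}[see {\cite[Chapter IV]{LS}}]\label{groups}
\mbox{}

(a) A countable recursively presented group embeds, computably, in a finitely generated recursively presented group.

(b) A finitely generated recursively presented group embeds in a finitely presented group.

(c) There is a finitely presented group with unsolvable word problem.
\end{thm}

\begin{defi}
A \emph{system} $\Sigma=(\Gamma,K,\Omega)$ consists of a group $\Gamma$ acting on a set $\Omega$ and a set $K$ of involutions of $\Gamma$, closed under conjugation, such that for all $\omega\in\Omega$ and $k,k'\in K$:
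\begin{itemize}
\item[(S1)] $\omega k\neq\omega$;
\item[(S2)] $\omega k=\omega k'$ implies $k=k'$.
\end{itemize}
We say that $k$ \emph{joins} the pair $\{\omega,\omega k\}$.

For $\V=\B$ we require the system to be \emph{bipartite}: $\Omega=\Omega^+\sqcup\Omega^-$, each element of $\Gamma$ preserves or interchanges the two parts, and each element of $K$ interchanges them. A pair is \emph{admissible} if it meets both parts. We put $K^1=K$ and fix a \emph{base} $o\in\Omega^+$, $\tau\in K$.

For $\V=\B_2$ every pair of distinct points is admissible. We put $\Omega^+=\Omega$ and $K^1=K\cup\{1\}$, and the base consists of a point $o$ and $\tau=1$.

A system is \emph{complete} if every admissible pair is joined. A \emph{subsystem} $(\Gamma_0,K_0,\Omega_0)$ has $\Gamma_0\le\Gamma$, $K_0\subset K$, $\Omega_0\subset\Omega$ and the same base. It is \emph{full} if every element of $K$ that joins two points of $\Omega_0$ lies in $K_0$.
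\end{defi}

\begin{lem}\label{loop}
Let $\Sigma$ be complete. For $a\in\Omega^+$ let $k_a$ be the element of $K^1$ with $o\tau k_a=a$. Then the product $ba=b\tau k_a$ makes $\Omega^+$ a loop $L(\Sigma)\in\V$ with identity $o$. Every loop of $\V$ arises in this way.
\end{lem}

\begin{proof}
We have $k_o=\tau$, and the set $\tau K^1$ is sharply transitive on $\Omega^+$. So $L(\Sigma)$ is a loop with $R_a=\tau k_a$. Moreover $R_aR_bR_a=\tau k_b^{\tau k_a}\in\tau K^1$, which gives \eqref{bol}. If $\V=\B_2$, then $R_a^2=1$.

Conversely, for $L\in\B_2$ put $\Omega(L)=L$ and $k_a=R_a$. For $L\in\B$ let $\Omega(L)=L\sqcup L'$, where $L'$ is a copy of $L$, and let $k_a$ interchange $x'$ and $xa$ for all $x\in L$. In both cases
\begin{equation}\label{conj}
k_ak_bk_a=k_{(ab^{-1})a}.
\end{equation}
Let $\Gamma(L)$ be the group generated by the $k_a$. The nontrivial $k_a$ form a complete system $\Sigma(L)$ with base $o=1$, $\tau=k_1$, and its loop is $L$.
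\end{proof}

Formula \eqref{conj} holds in every complete system, since both sides lie in $K^1$ and agree at $o\tau$. If $M$ is a subloop of $L(\Sigma)$, then the elements $k_a$ with $a\in M$ preserve $M\cup M\tau$ and join every admissible pair in this set. The loop of a complete subsystem is a subloop.

\begin{lem}\label{rigid}
If $g\in\Gamma(L)$ fixes $1$, $1\tau$ and a set of generators of $L$, then $g=1$.
\end{lem}

\begin{proof}
The element $k_a^g$ sends $1\tau$ to $ag$, so $k_a^g=k_{ag}$. In particular $g$ commutes with $\tau$, and $g$ induces an automorphism of $L$. This automorphism is trivial, so $g$ fixes $L\cup L\tau$ pointwise.
\end{proof}

Let $x_i$ $(i\in I)$ generate $L\in\V$, and let $F$ be the free product of groups $\langle t_i\rangle$ of order two. Then $F$ acts on $\Omega(L)$ by $t_i\mapsto k_{x_i}$. For $w\in F$, of even length if $\V=\B$, the equality $1w=1$ is a loop relation of the form
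\[
x_{i_1}x_{i_2}\dots x_{i_r}=1\quad(\V=\B_2),\qquad\quad
x_{i_1}^{-1}x_{i_2}x_{i_3}^{-1}\dots x_{i_{2r}}=1\quad(\V=\B).
\]

\begin{defi}
A presentation is \emph{straight} if all its relations have this form, except that for $\V=\B$ it also includes a generator $x_0$ and the relation $x_0=1$. A straight presentation in $\B_2$ is \emph{proper} if no generator equals $1$ in the loop it defines. Every straight presentation in $\B$ is called proper.
\end{defi}

The relation $xy=z$ can be written as $xyz=1$ in $\B_2$ and as $x_0^{-1}xx_0^{-1}yz^{-1}x_0=1$ in $\B$. Hence, by naming subwords, we can turn any finite or recursive presentation into a straight one of the same kind. In $\B_2$ we then obtain a proper presentation by deleting the generators equal to $1$. This deletion always keeps a finite presentation finite, and it can be done effectively when the word problem is solvable.

\section{Construction of the free completion}

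Let $T$ be a tree. Attach a set $\Omega_v$ to each vertex $v$, and attach to each edge with ends $u,v$ a bijection between a subset of $\Omega_u$ and a subset of $\Omega_v$. In the disjoint union of the $\Omega_v$, identify corresponding points. We say that the edge \emph{carries} these points.

Since $T$ has no cycles, each $\Omega_v$ embeds in the resulting set. For each point $\omega$, the vertices $v$ with $\omega\in\Omega_v$ and the edges that carry $\omega$ form a subtree $T_\omega$. If two such subtrees are disjoint, the shortest path between them is their \emph{bridge}.

\begin{lem}\label{centre}
Let $k$ be an involution acting compatibly on $T$ and on the resulting set. Suppose that $k$ has exactly one fixed point $c(k)$ in $T$, a vertex or the midpoint of an edge. If $\omega k=\omega'$, then either $c(k)\in T_\omega\cap T_{\omega'}$, or these subtrees are disjoint and $c(k)$ is the midpoint of their bridge.
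\end{lem}

\begin{proof}
The involution $k$ interchanges the two subtrees. If they meet, it preserves their intersection and so fixes a point of it. Otherwise it reverses the bridge.
\end{proof}

We call $c(k)$ the \emph{centre} of $k$.

Now let $\Sigma=(\Gamma,K,\Omega)$ be a system, and let $\mathcal P$ be the set of admissible pairs that are not joined. Let $W$ be the free product of groups $\langle t_p\rangle$ of order two, one for each $p\in\mathcal P$. The group $\Gamma$ acts on $W$ by $t_p^g=t_{pg}$. Put $\Gamma'=\Gamma\ltimes W$, and let $K'$ be the set of all conjugates in $\Gamma'$ of the elements of $K$ and of the $t_p$.

Let $T$ be the tree with vertex set $W$ and edges $\{w,t_pw\}$. Attach $\Omega\times\{w\}$ to the vertex $w$, and identify
\[
(\alpha,t_pw)\ \text{ with }\ (\beta,w)\qquad\text{whenever } p=\{\alpha,\beta\}\in\mathcal P .
\]
Call the resulting set $\Omega'$. The group $\Gamma'$ acts compatibly on $T$ and $\Omega'$ by
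\[
(\omega,w)w'=(\omega,ww'),\qquad (\omega,w)g=(\omega g,w^g)\qquad(w'\in W,\ g\in\Gamma).
\]
We identify $\Omega$ with $\Omega\times\{1\}$. The stabilizer of the vertex $1$ is $\Gamma$. Each edge carries exactly two points, and distinct edges at a vertex carry distinct pairs. In the bipartite case, $(\omega,w)$ lies in the same part as $\omega$ when $w$ has even length, and in the other part otherwise.

\begin{prop}\label{step}
$\Sigma'=(\Gamma',K',\Omega')$ is a system. It has $\Sigma$ as a subsystem, and every admissible pair of $\Omega$ is joined in $\Sigma'$.
\end{prop}

\begin{proof}
Let $k\in K$. If $k$ fixed the edge $\{1,t_p\}$, it would fix a point of $p$ or join $p$, and both are impossible. So its only fixed point in $T$ is the vertex $1$. The element $t_p$ reverses the edge $\{1,t_p\}$, so its only fixed point is the midpoint of that edge. Thus every element of $K'$ has a centre.

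The elements of $K'$ centred at the vertex $1$ are those of $K$. The only element of $K'$ centred at the midpoint of $\{1,t_p\}$ is $t_p$. Indeed, an element of $\Gamma'$ that takes $\{1,t_q\}$ to this edge has the form $g$ or $gt_p$ with $g\in\Gamma$ and $qg=p$, and it conjugates $t_q$ to $t_p$.

Suppose that $k\in K'$ fixes $\omega$. Then $c(k)\in T_\omega$ by Lemma \ref{centre}. After conjugation, either $k\in K$ and $\omega\in\Omega$, or $k=t_p$ and $\omega\in p$. Both are impossible, so (S1) holds.

For (S2), suppose that $\omega k=\omega k'=\omega'$. We have two cases.

(i) $T_\omega$ and $T_{\omega'}$ meet. No two edges at a vertex carry the same pair, so the intersection is a single vertex or a single edge. If it is a vertex, we may take it to be $1$. Then $k,k'\in K$ and $\omega\in\Omega$, so $k=k'$. If it is an edge, the pair $\{\omega,\omega'\}$ is not joined by an element centred at either end. So $k$ and $k'$ are both centred at the midpoint, and $k=k'$.

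(ii) $T_\omega$ and $T_{\omega'}$ are disjoint. Then $k$ and $k'$ have the same centre. If it is the midpoint of an edge, then $k=k'$. Otherwise we may assume that it is the vertex $1$, so that $k,k'\in K$. The element $g=kk'\in\Gamma$ fixes $\omega$ and $\omega'$. Hence it fixes the end $w\in T_\omega$ of the bridge, that is, $w^g=w$. Write $\omega=(\alpha,w)$. Then $(\alpha,w)=\omega g=(\alpha g,w)$, so $\alpha k=\alpha k'$ and $k=k'$.

Finally, $t_p$ joins $p$ for each $p\in\mathcal P$.
\end{proof}

\begin{defi}
The \emph{free completion} $\Sigma^\infty=(\Gamma^\infty,K^\infty,\Omega^\infty)$ of $\Sigma$ is the union of the chain $\Sigma\subset\Sigma'\subset\Sigma''\subset\dots$. It is a complete system.
\end{defi}

\begin{lem}\label{commute}
If two distinct elements of $K^\infty$ commute, then they are conjugate in $\Gamma^\infty$ to elements of $K$.
\end{lem}

\begin{proof}
Let $k,k'\in K'$ be distinct and commute. Then $k'$ fixes $c(k)$, so the two centres coincide. As $k\ne k'$, the common centre is a vertex. Hence $(k,k')$ is conjugate to a commuting pair in $K$. Now descend along the chain.
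\end{proof}

\begin{lem}\label{full}
If $\Sigma_0$ is a full subsystem of $\Sigma$, then $\Sigma_0'$ is a full subsystem of $\Sigma'$. Consequently $L(\Sigma_0^\infty)$ is a subloop of $L(\Sigma^\infty)$.
\end{lem}

\begin{proof}
By fullness $\mathcal P_0\subset\mathcal P$. So $W_0\le W$, $\Gamma_0'\le\Gamma'$, $K_0'\subset K'$, and $T_0$ is a subtree of $T$. The edges of $T_0$ carry only points of the sets $\Omega_0\times\{w\}$, so $\Omega_0'$ embeds in $\Omega'$.

Let $k\in K'$ join $\omega\in\Omega_0\times\{u\}$ and $\omega'\in\Omega_0\times\{u'\}$, where $u,u'\in W_0$. The path from $u$ to $u'$ lies in $T_0$. If $T_\omega$ and $T_{\omega'}$ meet, then they share a vertex $v$ of this path, and $\omega,\omega'\in\Omega_0\times\{v\}$. The pair is then joined in $\Sigma_0'$, so $k\in K_0'$ by (S2).

Otherwise the bridge lies in $T_0$. If $c(k)$ is the midpoint of an edge, then $k\in K_0'$. If it is a vertex, we may conjugate by an element of $W_0$ and assume that it is $1$. Then $k\in K$ interchanges two edges of $T_0$, and hence two pairs in $\mathcal P_0$. So $k$ joins two points of $\Omega_0$, and $k\in K_0$.
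\end{proof}

\begin{lem}\label{universal}
Let $M\in\V$. Let $\Gamma\to\Gamma(M)$ be a homomorphism that maps $K$ into $\{k_a\mid a\in M\}$ and $\tau$ to $k_1$. Let $\theta\colon\Omega\to\Omega(M)$ be a compatible map that sends $o$ to $1$ and respects the parts. Then $\theta$ extends to $\Omega^\infty$, and the extension restricts to a loop homomorphism $L(\Sigma^\infty)\to M$.
\end{lem}

\begin{proof}
For $p=\{\alpha,\beta\}\in\mathcal P$, send $t_p$ to the unique $k_a$ that takes $\alpha\theta$ to $\beta\theta$. By uniqueness this respects the relations $t_p^g=t_{pg}$, so it defines a homomorphism on $\Gamma'$. The rule $(\omega,w)\mapsto(\omega\theta)w$ respects the identifications, so it extends $\theta$ to $\Omega'$. Repeat this along the chain. In the limit, $k_a$ is sent to $k_{a\theta}$, and therefore $(ba)\theta=(b\theta)(a\theta)$.
\end{proof}

A system is \emph{marked} by a family $t_i\in K$ $(i\in I)$ if the $t_i$ generate $\Gamma$, their conjugacy classes cover $K$, and $\Gamma$ is transitive on $\Omega$. For $\V=\B$ we also require $t_0=\tau$. Then $\Gamma$ is a quotient of $F$. We write $H$ for the stabilizer of $o$ in $\Gamma$.

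\begin{prop}\label{present}
(a) Let $\Sigma$ be marked. Then $L(\Sigma^\infty)$ has the proper straight presentation with generators $x_i=o\tau t_i$ and relations $1w=1$, where $w$ runs over the elements of $F$ that map into $H$. If $I$ is finite, $\Gamma$ is finitely presented and $H$ is finitely generated, then finitely many of these relations suffice.

(b) If $L$ has a proper straight presentation with generators $x_i$, then $L\cong L(\Sigma^\infty)$ for a marked system $\Sigma$ with $x_i=o\tau t_i$. If the presentation is recursive, then $\Gamma$ is recursively presented and $H$ is r.e.
\end{prop}

\begin{proof}
(a) Let $M$ be the subloop generated by the $x_i$. The set $\{k_a\mid a\in M\}$ contains the $t_i$, and so contains $K$ by \eqref{conj}. Hence $\Omega\subset M\cup M\tau$. It then contains every $t_p$, and induction along the chain gives $M=L(\Sigma^\infty)$.

Let $P$ be the loop defined by the presentation. The relations hold in $L(\Sigma^\infty)$, so $P$ maps onto $L(\Sigma^\infty)$. Suppose that $w\in F$ is trivial in $\Gamma$. The relations for the words $fwf^{-1}$ with $f\in\{1,\tau,\tau t_i\}$ say that $w$ fixes $1$, $1\tau$ and all $x_i$ in $\Omega(P)$. By Lemma \ref{rigid}, $w$ acts trivially. So $\Gamma$ acts on $\Omega(P)$, and $H$ fixes $1$. Lemma \ref{universal} now gives a homomorphism $L(\Sigma^\infty)\to P$ that sends each $x_i$ to $x_i$. Thus $P\cong L(\Sigma^\infty)$.

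This argument uses only the words $fwf^{-1}$ for the defining relators $w$ of $\Gamma$, and words for the generators of $H$. This proves the statement on finiteness. The presentation is proper by (S1).

(b) Let $\Omega$ be the $F$-orbit of $1$ in $\Omega(L)$. Let $N$ be the normal closure in $F$ of all words $t_i^ft_j$ such that $t_i^f$ and $t_j$ agree at the point $1$. Each conjugate of a $t_i$ acts as some $k_a$, so two such conjugates act identically as soon as they agree at one point. Hence $\Gamma=F/N$ acts on $\Omega$, and the set $K$ of conjugates of the $t_i$ satisfies (S2). It satisfies (S1) because the presentation is proper.

By (a), $L(\Sigma^\infty)$ is defined by all the straight relations that hold in $L$. So it is isomorphic to $L$. If equality in $L$ is r.e., then so are $N$ and $H$.
\end{proof}

\section{Adjoining two generators}

\begin{prop}\label{glue}
Let $\Sigma$ be a system, and let $a_0=o,a_1,a_2,\dots$ be a finite or infinite sequence of distinct points of $\Omega^+$. Then $\Sigma$ is a subsystem of a system $\widetilde\Sigma$ with elements $r,s\in\widetilde K$ such that $o(rs)^{2^i-1}=a_i$ for all $i$.
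\end{prop}

\begin{proof}
Let $D=\langle r,s\mid r^2=s^2=1\rangle$, and let $A\subset D$ be the set of the elements $(rs)^{2^i-1}$. No two points of $A$ are interchanged by right multiplication by an involution of $D$. Since the numbers $2^i-2^j$ $(i\ne j)$ are distinct, $A\cap Ad$ has at most one element for $1\neq d\in D$.

Put $\widetilde\Gamma=\Gamma*D$, and let $\widetilde K$ consist of the conjugates of the elements of $K\cup\{r,s\}$. The Bass--Serre tree has vertices $\Gamma\gamma$ and $D\gamma$, joined by an edge $\gamma$ for each $\gamma\in\widetilde\Gamma$. Attach to $\Gamma\gamma$ the copy $\Omega\gamma$ of $\Omega$ in the induced $\widetilde\Gamma$-set, and attach to $D\gamma$ the coset $D\gamma$ itself. Along the edge $\gamma$, identify $a_i\gamma$ with $(rs)^{2^i-1}\gamma$. This defines the $\widetilde\Gamma$-set $\widetilde\Omega$, which is bipartite if $\Omega$ is.

Edge stabilizers are trivial, so each element of $\widetilde K$ has a centre, which is a vertex. It fixes no point of the set attached to its centre, so (S1) follows from Lemma \ref{centre}.

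Let $\omega k=\omega k'=\omega'$. If $T_\omega$ and $T_{\omega'}$ are disjoint, then $kk'$ fixes the edges of the bridge, so $k=k'$. Suppose that they meet. Both centres lie in the intersection, and if the centres coincide then $k=k'$. If they differ, the intersection contains an edge. By the two properties of $A$, a vertex $D\gamma$ of the intersection then lies on only one of its edges and is not the centre of $k$ or $k'$. So the centres are two distinct vertices of the form $\Gamma\gamma$. The path between them enters and leaves a vertex $D\gamma$ along two edges of the intersection, which is a contradiction.
\end{proof}

Define the loop words
\[
u_i(x,y)=1\,(R_x^{-1}R_y)^{2^i-1}\qquad(i\ge1).
\]
Note that $u_1(x,y)=x^{-1}y$. So $u_1(x,y)=1$ implies $x=y$, and then $u_i(x,y)=1$ for all $i$.

\begin{cor}\label{two}
Let $a_1,a_2,\dots$ be distinct non-identity elements of $L\in\V$. Then $L$ embeds in a loop of $\V$ with elements $x,y$ such that $a_i=u_i(x,y)$ for all $i$. In particular, every countable loop of $\V$ embeds in a $2$-generated one, and every finitely presented loop embeds in a $2$-generated finitely presented one.
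\end{cor}

\begin{proof}
Apply Proposition \ref{glue} to $\Sigma(L)$ and pass to the free completion. Choose $x,y$ with $k_x=r$ and $k_y=s$, so that $rs=R_x^{-1}R_y$. For countable $L$, let the $a_i$ be all the non-identity elements.

For finitely presented $L$, let the $a_i$ be generators, and add to the presentation the generators $x,y$ and the relations $a_i=u_i(x,y)$. The resulting loop is generated by $x$ and $y$. It maps to the loop just constructed, so $L$ embeds in it.
\end{proof}

We call a system \emph{computable} if $\Gamma$, $\Omega$, the action and the partition into parts are computable, $K$ is r.e., and it is decidable whether a pair is joined. In that case we can find the element that joins a pair. We can also decide whether $g\in K$, by comparing $g$ with the element that joins $o$ and $og$.

\begin{lem}\label{computable}
If $\Sigma$ is computable, then so are $\Sigma'$ and $\Sigma^\infty$, and so is $\widetilde\Sigma$ for a finite sequence $a_i$. These constructions are uniform.
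\end{lem}

\begin{proof}
The groups and the trees are computable. Suppose that points $\omega,\omega'$ are given at vertices $u,u'$. Follow each of them along the path between $u$ and $u'$ for as long as the edges carry it. We find either a vertex $v$ whose set contains both points, or the bridge. This decides whether $\omega=\omega'$. It remains to decide whether two distinct points are joined.

Suppose that we find $v$. In $\Sigma'$ the pair is joined exactly when it is admissible. In $\widetilde\Sigma$, by the proof of Proposition \ref{glue}, the centre of a joining element can only be $v$ or, if $v=D\gamma$, the other end of the unique edge at $v$ that carries both points. We test these possibilities.

Suppose that we find the bridge. A joining element either reverses its middle edge or interchanges the two bridge edges at its middle vertex. In $\Sigma'$ this leaves one conjugate of some $t_p$ or, by (S2), at most two conjugates of elements of $K$. In $\widetilde\Sigma$ it leaves at most one candidate, because edge stabilizers are trivial. We compute the candidates and test them.

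Finally, $\Sigma^\infty$ is the union of a uniformly computable chain, and its joined pairs are just the admissible ones.
\end{proof}

\begin{prop}\label{simple}
Every countable loop $L\in\V$ embeds in a countable simple loop $S\in\V$. If $L$ is finitely generated and has solvable word problem, then $S$ can be chosen computable.
\end{prop}

\begin{proof}
We may replace $L$ by $L\times\Z_2\times\Z_2$. Put $\Sigma_0=\Sigma(L)$. Given a complete system $\Sigma_n$, choose distinct non-identity elements $a,b$ of its loop. Apply Proposition \ref{glue} to the sequence $o,a,b$, and let $\Sigma_{n+1}$ be the free completion of the result. Then $a=u_1(x,y)$ and $b=u_2(x,y)$ in $L(\Sigma_{n+1})$. So every homomorphism on this loop that kills $a$ also kills $b$.

Arrange that every ordered pair $(a,b)$ from every stage is eventually chosen. Then the union $S$ of the loops $L(\Sigma_n)$ is simple.

If $L$ is finitely generated with solvable word problem, then $\Sigma(L)$ is computable by Lemma \ref{rigid}. By Lemma \ref{computable}, the whole construction can then be carried out effectively.
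\end{proof}

\section{Proof that recursive triples have extensions of finite type}\label{sectriples}

A system on which $\Gamma$ is transitive is determined by the \emph{triple} $(\Gamma,H,K)$, where $H$ is the stabilizer of $o$. Conditions (S1) and (S2) say that
\[
H\cap K=\emptyset,\qquad H\cap KK\subset\{1\}.
\]
We ignore bipartitions until Corollary \ref{parity}.

A triple $(\Gamma_1,H_1,K_1)$ is a \emph{full extension} of $(\Gamma,H,K)$ if $\Gamma\le\Gamma_1$, $H_1\cap\Gamma=H$ and $K_1\cap H_1\Gamma=K$. These conditions say that the first system is a full subsystem of the second. In particular, a full extension of a full extension is full.

A triple is \emph{recursive} if $\Gamma$ is recursively presented and $H$ and $K$ are given by r.e.\ sets of words. It is of \emph{finite type} if $\Gamma$ is finitely presented, $H$ is finitely generated, and the system is marked by a finite family.

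\begin{lem}\label{tree}
Let $(\Gamma,H,K)$ be a triple, and let $\Gamma$ be the stabilizer of a vertex $v$ in an action of a group $\Gamma_1$ on a tree without inversions. Suppose that no nontrivial element of $H$ fixes an edge. Let $K_1$ be a set of involutions of $\Gamma_1$, closed under conjugation, with $K_1\cap\Gamma=K$. Then $(\Gamma_1,H,K_1)$ is a full extension. If no element of $K$ fixes an edge, we may take for $K_1$ the set of all conjugates of elements of $K$.
\end{lem}

\begin{proof}
We have $H\cap K_1=H\cap K=\emptyset$. Suppose that $1\ne h=kk'\in H$ with $k,k'\in K_1$. Then $k$ inverts $h$, so it preserves the fixed set of $h$, which is $\{v\}$. Hence $k,k'\in K_1\cap\Gamma=K$, a contradiction. Fullness holds because $K_1\cap H\Gamma=K$.

For the last statement, let $k\in K$ and $k^\gamma\in\Gamma$. The only fixed vertex of $k^\gamma$ is $v\gamma$, so $\gamma\in\Gamma$ and $k^\gamma\in K$.
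\end{proof}

In particular, replacing $\Gamma$ by a free product $\Gamma*C$ and $K$ by the set of its conjugates gives a full extension. Clearly $(C\times\Gamma,H,K)$ is also a full extension.

\begin{prop}\label{extension}
Every recursive triple with $K\ne\emptyset$ has a full extension of finite type.
\end{prop}

\begin{proof}
We make five successive full extensions, and after each one we rename the new triple $(\Gamma,H,K)$. The triple stays recursive throughout.

\medskip
(i) \emph{We make $H$ finitely generated.} By Theorem \ref{groups}(a), there is a finitely generated recursively presented group $H_1$ containing a copy of $\Gamma$, and hence a copy of $H$. Put $\Gamma_1=\Gamma*_HH_1$, and let $K_1$ be the set of conjugates of elements of $K$. Let $v$ and $v_1$ be the adjacent vertices of the Bass--Serre tree with stabilizers $\Gamma$ and $H_1$.

No element of $K$ is conjugate in $\Gamma$ to an element of $H$. So each element of $K_1$ fixes exactly one vertex, which lies in the orbit of $v$. In particular $H_1\cap K_1=\emptyset$.

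Let $kk'\in H_1$ with $k,k'\in K_1$. If $k$ and $k'$ fixed different vertices, then $kk'$ would fix no vertex. So they fix the same vertex $v\gamma$. As $kk'$ also fixes $v_1$, it fixes an edge at $v\gamma$. Hence $kk'$ is conjugate to an element of $H\cap KK$, and $kk'=1$.

Finally $H_1\cap\Gamma=H$. An element $k\in K_1\cap H_1\Gamma$ moves $v_1$ to another neighbour of $v$. So its fixed vertex is $v$, and $k\in K$.

\medskip
(ii) \emph{We make $K$ a single conjugacy class.} Enumerate $K$ as $k_0,k_1,\dots$, with repetitions allowed. Each $k_j$ has order two, so we can form the HNN extension
\[
\Gamma_1=\langle\Gamma,s_1,s_2,\dots\mid k_0^{s_j}=k_j\rangle .
\]
Let $K_1$ be the class of $k_0$. Each edge at the base vertex $v$ has stabilizer generated by an element of $K$, so no nontrivial element of $H$ fixes an edge.

Say that an involution is of type $K$ at the vertex $v\gamma$ if it lies in $K^\gamma$. The involution in an edge stabilizer is of type $K$ at both ends of the edge. Hence a conjugate of $k_0$ is of type $K$ at every vertex that it fixes, and $K_1\cap\Gamma=K$. Now apply Lemma \ref{tree}.

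\medskip
(iii) \emph{We make $\Gamma$ finitely generated.} Let $g_0=1,g_1,g_2,\dots$ generate $\Gamma$. Pass to the free product with the free group $\langle a,b\rangle$, and then to the HNN extension
\[
\langle\,\Gamma*\langle a,b\rangle,\ s\mid (a^{b^i})^s=g_i\,b^{a^i},\ i\ge0\,\rangle ,
\]
which is generated by $a,b,s$. The retraction of the free product onto $\langle a,b\rangle$ is injective on both associated subgroups, and it kills every conjugate of an element of $H\cup K$. So Lemma \ref{tree} applies.

\medskip
(iv) \emph{We make $\Gamma$ finitely presented.} Write $\Gamma=E/N$, with $E$ free of finite rank and $N$ r.e. By Theorem \ref{groups}(b), the group $\langle E,t\mid n^t=n,\ n\in N\rangle$ embeds in a finitely presented group $C$. Its subgroup $U=\langle E,E^t\rangle$ is the amalgam $E*_NE^t$. So there is a homomorphism $\varphi\colon U\to\Gamma$ that is the natural map on $E$ and is trivial on $E^t$.

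Pass to $C\times\Gamma$, and then to
\[
\Gamma_1=\langle\, C\times\Gamma,\ s\mid (u,1)^s=(u,u\varphi),\ u\in U\,\rangle .
\]
Both associated subgroups meet the normal subgroup $1\times\Gamma$ trivially, so Lemma \ref{tree} applies.

To see that $\Gamma_1$ is finitely presented, keep the relations of $C$, the relations saying that the generators of $C$ commute with those of $\Gamma$, and the displayed relations for the generators of $E$ and $E^t$. Let $n\in N$, and let $\bar n$ be the same word in the generators of $\Gamma$. These relations give $n^s=n\bar n$ and $(n^t)^s=n^t$. Since $n=n^t$ in $C$, they imply $\bar n=1$.

\medskip
(v) \emph{We make $\Gamma$ generated by finitely many elements of $K$.} Let $g_0=1,g_1,\dots,g_m$ generate $\Gamma$. Pass to $\Gamma*\langle z\rangle$, where $z$ has infinite order. This group is generated by the elements $d_i=g_iz$. Amalgamate it with an infinite dihedral group along each $\langle d_i\rangle$:
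\[
\Gamma_1=\langle\,\Gamma*\langle z\rangle,\ r_i,s_i\mid r_i^2=s_i^2=1,\ r_is_i=d_i,\ 0\le i\le m\,\rangle .
\]
Let $K_1$ be the union of the classes of $k_0$, the $r_i$ and the $s_i$.

The retraction onto $\langle z\rangle$ shows that no nontrivial element of $H$ fixes an edge. Edge stabilizers are torsion-free, so every involution fixes exactly one vertex. Hence the elements of $K_1$ in $\Gamma*\langle z\rangle$ are just the conjugates of $k_0$ in that group, and Lemma \ref{tree} applies. The resulting triple is marked by $k_0$, the $r_i$ and the $s_i$, and it is of finite type.
\end{proof}

\begin{cor}\label{parity}
A marked bipartite system with a recursive triple is a full subsystem of a bipartite system of finite type.
\end{cor}

\begin{proof}
Let $\varepsilon\colon\Gamma\to\Z_2=\{0,1\}$ be the action on the two parts. Let $(\Gamma_1,H_1,K_1)$ be given by Proposition \ref{extension}, and include $\tau$ in its marking family $t_j$. In $\Gamma_1\times\Z_2$, put
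\[
K_2=K_1\times\{1\},\qquad \Gamma_2=\langle K_2\rangle,\qquad H_2=(H_1\times\{0\})\cap\Gamma_2 .
\]
The group $\Gamma_2$ projects onto $\Gamma_1$, so it has index at most two. Thus $\Gamma_2$ is finitely presented and $H_2$ is finitely generated. The triple $(\Gamma_2,H_2,K_2)$ is marked by the elements $(t_j,1)$, and the second coordinate makes it bipartite.

Since $K$ generates $\Gamma$, the map $g\mapsto(g,g\varepsilon)$ embeds $\Gamma$ in $\Gamma_2$. It takes $H$ into $H_2$ and $K$ into $K_2$. Projecting to $\Gamma_1$ shows that $H_2\cap\Gamma=H$ and $K_2\cap H_2\Gamma=K$.
\end{proof}

\section{Main theorems}

\begin{thm}\label{main}
Let $\V$ be $\B$ or $\B_2$. Every loop of $\V$ with a proper recursive straight presentation embeds in a $2$-generated finitely presented loop of $\V$. Conversely, every finitely generated subloop of a finitely presented loop of $\V$ has a proper recursive straight presentation.
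\end{thm}

\begin{proof}
Let $L$ be a nontrivial loop with such a presentation. By Proposition \ref{present}(b), $L\cong L(\Sigma^\infty)$ for a marked system $\Sigma$ with a recursive triple. By Proposition \ref{extension} or Corollary \ref{parity}, $\Sigma$ is a full subsystem of a system $\Sigma_1$ of finite type. The loop $L(\Sigma_1^\infty)$ is finitely presented by Proposition \ref{present}(a), and it contains $L$ by Lemma \ref{full}. Corollary \ref{two} reduces the number of generators to two.

For $\V=\B$ the converse holds because every recursive presentation can be made straight. Let $\V=\B_2$, and let $L$ be a finitely generated subloop of a finitely presented loop $P$. Choose a finite proper straight presentation of $P$ whose generators include a generating set of $L$. By Proposition \ref{present}(b), $P=L(\Sigma^\infty)$ for a system $\Sigma=(\Gamma,K,\Omega)$ marked by these generators. Put
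\[
K_0=\{k\in K\mid ok\in L\},\qquad \Gamma_0=\langle K_0\rangle,\qquad \Omega_0=o\Gamma_0 .
\]
Thus $K_0$ consists of the elements $k_a$ with $a\in L$ that lie in $K$. By \eqref{conj} it is closed under conjugation in $\Gamma_0$, and $\Omega_0\subset L$. An element of $K$ that joins two points of $L$ is some $k_a$ with $a\in L$. So $\Sigma_0=(\Gamma_0,K_0,\Omega_0)$ is a full subsystem, and it is marked by $K_0$.

By Lemma \ref{full} and Proposition \ref{present}(a), $L(\Sigma_0^\infty)$ is the subloop of $P$ generated by $oK_0$. This subloop is $L$. Hence $L$ has a proper straight presentation with generators $oK_0$, whose relations are the straight relations among them that hold in $P$. The set $K$, membership in $L$ and equality in $P$ are all r.e., so this presentation is recursive.
\end{proof}

\begin{thm}\label{higman}
A finitely generated Bol loop embeds in a finitely presented Bol loop if and only if it is recursively presented. There is a $2$-generated finitely presented Bol loop that contains every recursively presented Bol loop.
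\end{thm}

\begin{proof}
In $\B$ every recursive presentation can be made straight, and every straight presentation is proper. So by Theorem \ref{main} every recursively presented Bol loop embeds in a finitely presented one, and the first statement follows.

Consider the restricted direct product of the loops given by all finite presentations. Its elements are finite tuples of words, and their equality is r.e. So it is recursively presented, and we can apply Theorem \ref{main} to it.
\end{proof}

\begin{thm}\label{unsolvable}
Each of $\B$ and $\B_2$ contains a $2$-generated finitely presented loop with unsolvable word problem. In neither variety is there an algorithm that decides whether a finite presentation defines an associative loop, or whether two finite presentations define isomorphic loops.
\end{thm}

\begin{proof}
Let $G$ be a finitely presented group with unsolvable word problem, and let $z$ have order two. Apply Proposition \ref{extension} to the triple $(G\times\langle z\rangle,\{1\},\{z\})$. We obtain a system $\Sigma$ of finite type in which $og=o$, for $g\in G$, holds only if $g=1$. From a word for $g$ we can compute a left-normed loop word for $og$. So the finitely presented loop $L(\Sigma^\infty)\in\B_2$ has unsolvable word problem.

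This loop is not associative, since finitely generated groups of exponent two are finite. It is recursively presented as a Bol loop, so it embeds in a finitely presented loop of $\B$ by Theorem \ref{higman}. In both varieties Corollary \ref{two} reduces the number of generators to two.

For the second statement we follow the method of Adian and Rabin (see \cite[Chapter IV]{LS}). Let $P\in\V$ be one of these loops, with distinct non-identity generators $a_2,a_3$. For a word $w$ in $a_2,a_3$, let $P_w$ be obtained from the presentation of $P$ by adding generators $x,y$ and the relations
\[
w=u_1(x,y),\qquad a_2=u_2(x,y),\qquad a_3=u_3(x,y).
\]
If $w=1$ in $P$, these relations are equivalent to $x=y$ and $a_2=a_3=1$. Then $P_w$ is the free loop of $\V$ on one generator, which is a cyclic group. If $w\notin\{1,a_2,a_3\}$, then $P$ embeds in $P_w$ by Corollary \ref{two}, and $P_w$ is not associative.

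Suppose that we could decide whether $P_w$ is associative, or whether it is isomorphic to this cyclic group. A negative answer shows that $w\ne1$. A positive answer shows that $w$ is one of $1,a_2,a_3$, and we find out which by enumerating the equalities of $P$. This would solve the word problem of $P$.
\end{proof}

\begin{thm}\label{fails}
Let $L\in\B_2$ be finitely generated. Then $L\times\Z_2$ embeds in a finitely presented loop of $\B_2$ if and only if $L$ has solvable word problem. Consequently, some finitely generated recursively presented loop of $\B_2$ embeds in no finitely presented loop of $\B_2$. Moreover, no finitely presented loop of $\B_2$ contains all the others.
\end{thm}

\begin{proof}
Let $U\in\B_2$ be finitely presented. By Proposition \ref{present}(b), $U=L(\Sigma^\infty)$ for a system marked by finitely many non-identity generators $x_i$. Let $X$ be the set of all elements $1\,g^{-1}R_{x_i}g$, where $g$ is a product of right translations of $U$. Then $X$ is r.e., and $1\notin X$ by (S1). We claim:
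\begin{equation}\label{star}
\text{if $a,z\in U\setminus\{1\}$ are distinct and $(az)a=z$, then $a\in X$.}
\end{equation}
Indeed, $k_a$ and $k_z$ commute by \eqref{conj}. By Lemma \ref{commute}, $k_a$ is conjugate in $\Gamma^\infty$ to some $k_{x_i}$. The group $\Gamma^\infty$ is generated by $K^\infty$, whose elements act as right translations. So $a\in X$.

Suppose that $L\times\Z_2\le U$, and let $z$ generate the factor $\Z_2$. By \eqref{star}, an element of $L$ is different from $1$ if and only if it lies in $X$. So both equality and inequality in $L$ are r.e., and the word problem of $L$ is solvable.

Conversely, if $L$ has solvable word problem, then so does $L\times\Z_2$. This loop then has a proper recursive straight presentation, and Theorem \ref{main} applies.

Now let $P\in\B_2$ be finitely presented with unsolvable word problem. Then $P\times\Z_2$ is finitely generated and recursively presented, but it embeds in no finitely presented loop of $\B_2$.

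Finally, suppose that $U$ contains every finitely presented loop of $\B_2$. Let $w\neq1$ in $P$, and add to the presentation of $P$ a generator $z$ and the relation $(wz)w=z$. The resulting loop maps onto $P\times\Z_2$, so $w$ and $z$ are distinct non-identity elements of it. It embeds in $U$, so by \eqref{star} some homomorphism $P\to U$ sends $w$ into $X$. No homomorphism does this when $w=1$. The homomorphisms $P\to U$ can be enumerated, so inequality in $P$ is r.e., a contradiction.
\end{proof}

\begin{thm}\label{boonehigman}
A finitely generated loop $L\in\V$ has solvable word problem if and only if it embeds in a simple subloop of a finitely presented loop of $\V$.
\end{thm}

\begin{proof}
If the word problem of $L$ is solvable, then $L$ embeds in a computable simple loop $S$ by Proposition \ref{simple}. The multiplication table of $S$ gives a proper recursive straight presentation. So $S$ embeds in a finitely presented loop by Theorem \ref{main}.

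The converse is proved as in \cite{BH}. Let $L\le S\le P$, with $S$ simple and $P$ finitely presented, and fix an element $s\neq1$ of $S$. For $w\in L$, we have $w\ne1$ if and only if $s=1$ follows from the relations of $P$ together with $w=1$. So both equality and inequality in $L$ are r.e.
\end{proof}

\section{Open problems}

We close with two questions.

Theorem \ref{boonehigman} gives a simple subloop of a finitely presented loop. For groups, it has been announced in \cite{OA} that the simple group can itself be chosen finitely presented.

\begin{prob}
Does every finitely generated loop of $\V$ with solvable word problem embed in a finitely presented simple loop of $\V$? Does $\B_2$ contain an infinite finitely presented simple loop?
\end{prob}

The variety of Bruck loops, defined inside $\B$ by $(xy)^{-1}=x^{-1}y^{-1}$, lies between $\B_2$ and $\B$. Our results do not cover it, because the free completion of Section 3 is not designed to preserve this identity.

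\begin{prob}
Does every finitely generated recursively presented Bruck loop embed in a finitely presented Bruck loop?
\end{prob}

\end{document}
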